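\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nh}[1]{\textup{(NH$_{#1}$)}}
\newcommand{\fne}[1]{\textup{(F$n$HE$_{#1}$)}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal approximation by homeomorphisms]
{Optimal approximation by homeomorphisms\\ of N\"obeling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\"obeling manifold, controlled $n$-homotopy equivalence, mapping telescope}
\subjclass{Primary: 55M10; Secondary: 54F45}

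\begin{abstract}
A $\cV$-controlled $n$-homotopy equivalence of $n$-dimensional N\"obeling manifolds is $\st^2\cV$-close to a homeomorphism, whatever the open cover $\cV$. An $\varepsilon$-controlled one is at distance at most $2\varepsilon$ from the set of homeomorphisms. In both statements the number $2$ is optimal for every $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The N\"obeling space $\nu^n$ is the set of points of $\mathbb R^{2n+1}$ that have at most $n$ rational coordinates. Polish spaces locally homeomorphic to it are called $n$-dimensional N\"obeling manifolds. Their theory was developed by S.~Ageev \cite{ageev}, M.~Levin \cite{levin} and A.~Nag\'orko \cite{nagorko}. Building on it, A.~Chigogidze and A.~Nag\'orko \cite{cn} showed that an $n$-homotopy equivalence with sufficiently fine control is close to a homeomorphism, as is the case for Hilbert space, Hilbert cube and euclidean manifolds \cite{ferry}, \cite{chapmanferry}.

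In this note we determine how much control is lost in passing to the homeomorphism. Throughout, $n\ge1$.

\begin{defin}
Let $f\colon X\to Y$ be a map and let $\cU$ be an open cover of $Y$. Following \cite{cn}, we consider two conditions (terminology is explained in section~\ref{S:prelim}).
\begin{itemize}
\item \nh{\cU}: \emph{$f$ is $\cU$-close to a homeomorphism of $X$ onto $Y$.}
\item \fne{\cU}: \emph{for some map $g\colon Y\to X$, the composition $fg$ is $\cU$-$n$-homotopic to $\id_Y$ and the composition $gf$ is $f^{-1}(\cU)$-$n$-homotopic to $\id_X$.}
\end{itemize}
If a continuous pseudometric $\rho$ on $Y$ and a number $\varepsilon$ are given, then \fne{\varepsilon} is defined in the same way, with the paths of the homotopies in $Y$, and the $f$-images of the paths of the homotopies in $X$, required to have $\rho$-diameter at most~$\varepsilon$.
\end{defin}

\begin{thm}[{\cite[Theorem 1.2]{cn}}]\label{T:cn}
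Let $Y$ be an $n$-dimensional N\"obeling manifold with an open cover $\cU$. Then $Y$ has an open cover $\cV$ such that \fne{\cV} implies \nh{\cU} for all maps of $n$-dimensional N\"obeling manifolds into $Y$.
\end{thm}

The cover $\cV$ constructed in \cite{cn} is subordinate to a special partition of $Y$ whose $q$th star refines $\cU$, where $q$ grows at least exponentially with $n$. The main theorem of this note applies to an arbitrary $\cV$ and gives a bound independent of $n$ and of $Y$.

\begin{thm}\label{T:main}
Let $f\colon X\to Y$ be a map of $n$-dimensional N\"obeling manifolds and let $\cV$, $\cE$ be any open covers of $Y$. If $f$ satisfies \fne{\cV}, then $f$ is $\st_\cE\st_\cV\cE$-close to a homeomorphism $h\colon X\to Y$. If $f$ maps a $Z$-set $A$ of $X$ homeomorphically onto a $Z$-set of $Y$, then $h$ can be chosen to agree with $f$ on $A$.
\end{thm}

Since $\cE$ may be arbitrarily fine, the theorem says that $f(x)$ and $h(x)$ are joined by two elements of $\cV$, up to arbitrarily small errors. It has two consequences, and both are sharp.

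\begin{thm}\label{T:stars}
For maps of $n$-dimensional N\"obeling manifolds and for every open cover $\cV$ of the target,
\begin{center}
\fne{\cV} $\Rightarrow$ \nh{\st^2\cV}.
\end{center}
The implication \fne{\cV} $\Rightarrow$ \nh{\st\cV} is false for every $n$, even for maps $\nu^n\to\nu^n$.
\end{thm}

Thus in theorem~\ref{T:cn} one may take any $\cV$ whose second star refines $\cU$. In general one may not take $\cV=\cU$, or even an arbitrary star refinement of $\cU$.

\begin{thm}\label{T:metric}
Let $f\colon X\to Y$ be a map of $n$-dimensional N\"obeling manifolds that satisfies \fne{\varepsilon} for a continuous pseudometric $\rho$ on $Y$. Then
\[
\inf_h\ \sup_{x\in X}\rho(f(x),h(x))\le 2\varepsilon,
\]
where $h$ runs over homeomorphisms of $X$ onto $Y$. For every $n$, equality is attained with $X\cong Y\cong\nu^n$, $\varepsilon=1$ and a compatible complete metric $\rho$.
\end{thm}

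The first assertion of theorem~\ref{T:stars} is theorem~\ref{T:main} with $\cE=\cV$. For the inequality of theorem~\ref{T:metric}, fix $\eta>0$ and let $\cV$ and $\cE$ consist of all open sets of $\rho$-diameter less than $\varepsilon+\eta$ and less than $\eta$, respectively. Then \fne{\cV} holds and the elements of $\st_\cE\st_\cV\cE$ have diameter at most $2\varepsilon+5\eta$. The sharpness assertions are examples~\ref{E:stars} and~\ref{E:metric}.

Theorem~\ref{T:cn} is an ingredient of the proof. We construct a third N\"obeling manifold with two maps, one into $X$ and one into $Y$, that are so finely controlled that theorem~\ref{T:cn} applies to each of them. The construction starts from the telescope of $f$ and $g$. The idea of regrouping its cylinders in two ways goes back to M.~Mather \cite{mather} and is familiar from the work of Chapman and Ferry. The optimal bound comes from the additional cells attached in lemma~\ref{L:telescope}. There are related estimates in other settings: U.~Bauer, H.~Bjerkevik and B.~Fluhr \cite{bbf} replace a pair of almost inverse maps of Reeb graphs by a correspondence with connected fibers, and E.~Lanari and L.~Scoccola \cite{ls} rectify homotopy interleavings of persistent spaces.

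\section{Preliminaries}\label{S:prelim}

All spaces are separable and metrizable. For an open cover $\cV$, the star $\st_\cV A$ is the union of the elements of $\cV$ that meet $A$. We put $\st_\cV\cE=\{\st_\cV E\}_{E\in\cE}$, $\st\cV=\st_\cV\cV$ and $\st^{k+1}\cV=\st_\cV\st^k\cV$. Two maps are \emph{$\cU$-close} if their values at each point lie in a common element of $\cU$. A closed subset of $X$ is a \emph{$Z$-set} if for each open cover $\cU$ some map $X\to X$ that is $\cU$-close to the identity misses it. A \emph{$Z$-embedding} is a homeomorphism onto a $Z$-set.

\begin{defin}
Maps $f_0,f_1\colon X\to Y$ are \emph{$\cU$-$n$-homotopic} if, whenever $L$ is a polyhedron with $\dim L<n$ and $\Phi\colon L\to X$ is a map, there is a homotopy from $f_0\Phi$ to $f_1\Phi$ each path of which lies in an element of $\cU$.
\end{defin}

Such maps are $\cU$-close, since $L$ may be a point. Our polyhedra are countable and locally finite. This convention does not affect theorem~\ref{T:cn}, because a map of any polyhedron of dimension less than $n$ into a N\"obeling manifold factors through a countable locally finite one of dimension less than $n$, up to an arbitrarily small homotopy.

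We use the following known results.

\begin{thm}[\cite{nagorko}; see also \cite{chibook} for (2)]\label{T:known}
Let $X$ be an $n$-dimensional N\"obeling manifold.
\begin{enumerate}
\item $X$ is homeomorphic to an open subset of $\nu^n$.
\item For each open cover $\cU$ of $X$, each map of an at most $n$-dimensional Polish space into $X$ is $\cU$-close to a $Z$-embedding.
\item For each open cover $\cU$ of $X$ there is an open cover $\cG$ such that each homeomorphism between $Z$-sets of $X$ that is $\cG$-close to the inclusion extends to a homeomorphism of $X$ that is $\cU$-close to the identity.
\end{enumerate}
\end{thm}

\begin{defin}
A map $c\colon N\to Z$ is \emph{$n$-soft} if, for each map $\psi\colon B\to Z$ of an at most $n$-dimensional Polish space, each lift of $\psi$ to $N$ that is defined on a closed (possibly empty) subset of $B$ extends to a lift defined on $B$.
\end{defin}

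\begin{thm}[Chigogidze's resolution; \cite{chibook}, \cite{acr}]\label{T:resolution}
There is an $n$-soft map $c$ of $\nu^n$ onto the Hilbert cube $I^\omega$ such that $c^{-1}(Z)$ is an $n$-dimensional N\"obeling manifold for each non-empty Polish ANR $Z\subset I^\omega$. If $Z$ is contractible, then $c^{-1}(Z)\cong\nu^n$.
\end{thm}

Indeed, Chigogidze's map is $n$-soft and strongly $n$-universal, and its restriction over $Z$ inherits both properties \cite[Section 3]{acr}. Hence the characterization theorem \cite{nagorko} applies to $c^{-1}(Z)$. We fix $c$ for the rest of the paper. Since $n\ge1$, preimages of path connected sets under $c$ are path connected.

\begin{lem}\label{L:compact}
There is a compact set $\Theta\subset\nu^n$ such that each map of an at most $n$-dimensional Polish space into $I^\omega$ has a lift with values in $\Theta$.
\end{lem}
\begin{proof}
The map $c$ extends over some $n$-dimensional metrizable compactification of $\nu^n$ \cite[Section 1.7]{engelking}. Let $k$ be a lift of this extension to $\nu^n$ and let $\Theta$ be the image of $k$. If $\varphi$ is a lift of a given map, then so is $k\varphi$.
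\end{proof}

\begin{lem}\label{L:push}
Let $\Psi$ be a map of an at most $k$-dimensional space into a finite-dimensional triangulated polyhedron $P$. There is a map $\Psi'$ into the skeleton $P^{(k)}$ that agrees with $\Psi$ on $\Psi^{-1}(P^{(k)})$ and such that $\Psi'(b)$ lies in the smallest simplex containing $\Psi(b)$, for each $b$.
\end{lem}
\begin{proof}
For each simplex $\sigma$ of the top dimension $m>k$, extend the restriction $\Psi^{-1}(\partial\sigma)\to\partial\sigma\cong S^{m-1}$ over $\Psi^{-1}(\sigma)$. This is possible since $k\le m-1$. Continue by downward induction on $m$.
\end{proof}

\begin{lem}\label{L:model}
For each open cover $\cW$ of an $n$-dimensional N\"obeling manifold $X$ there are an at most $n$-dimensional polyhedron $P$ and maps $a\colon P\to X$, $\alpha\colon X\to P$ such that $a\alpha$ is $\cW$-$n$-homotopic to $\id_X$ and $\alpha a$ is $a^{-1}(\cW)$-$n$-homotopic to $\id_P$.
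\end{lem}
\begin{proof}
We may assume that $X$ is open in $\nu^n$. Write each $W\in\cW$ as $\widetilde W\cap\nu^n$ with $\widetilde W$ open in $\mathbb R^{2n+1}$, and let $O=\bigcup\widetilde W$. The function
\[
\omega(z)=\sup_{W\in\cW}\min\{1,\dist(z,\mathbb R^{2n+1}\setminus\widetilde W)\}
\]
is positive and $1$-Lipschitz on $O$, and the ball of radius $\omega(z)/2$ about $z$ lies in some $\widetilde W$. Call a move from $z$ to $z'$ \emph{short} if $|z-z'|<\omega(z)/20$. Triangulate $O$ so that all moves within a simplex are short, and let $P$ be the $n$-skeleton.

The complement of $\nu^n$ is a countable union of $n$-planes. By general position, a map of an at most $n$-dimensional polyhedron into $O$ can be changed by short moves to a map into $X$, leaving it unchanged on a subpolyhedron that is already mapped into $X$. Let $a$ be obtained in this way from the inclusion $P\subset O$. Let $\alpha$ be obtained from the inclusion $X\subset O$ by lemma~\ref{L:push}.

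Let $\dim L<n$. Given $\Phi\colon L\to X$, take the linear homotopy from $\Phi$ to $a\alpha\Phi$ and move it into $X$, keeping its ends. Given $\Phi\colon L\to P$, take the linear homotopy from $\Phi$ to $\alpha a\Phi$ and move it into $P$ by lemma~\ref{L:push}. A path that starts at $z$, in the first case, and the $a$-image of such a path, in the second, stay within $((21/20)^4-1)\,\omega(z)<\omega(z)/2$ of $z$. Hence they lie in an element of $\cW$.
\end{proof}

Given maps $f\colon X\to Y$ and $g\colon Y\to X$, we call a pair of bounded compatible metrics on $X$ and $Y$ \emph{adapted} if $f$ and $g$ are $2$-Lipschitz. We denote both metrics of a pair by the same letter.

\begin{lem}\label{L:metric}
Given bounded compatible metrics $d_0$ on $X$ and $Y$ and open covers of $X$ and $Y$, there are adapted metrics $d\ge d_0$ whose open unit balls refine these covers.
\end{lem}
\begin{proof}
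Each open cover of a metrizable space is refined by the open unit balls of some bounded compatible metric. After increasing $d_0$ we may therefore assume that its unit balls refine the given covers. Let $\chi$ be the self-map of $X\sqcup Y$ given by $f$ and $g$, and put $d(z,z')=\sum_{k\ge0}2^{-k}d_0(\chi^kz,\chi^kz')$.
\end{proof}

\section{Proof that \fne{\cV} implies \nh{\st_\cE\st_\cV\cE}}

We begin with the main construction.

\begin{lem}\label{L:telescope}
Let $P$ and $Q$ be non-empty triangulated polyhedra of dimension at most $n$, with $(n-1)$-skeleta $P'$ and $Q'$. Let $F\colon(P,P')\to(Q,Q')$ and $G\colon(Q,Q')\to(P,P')$ be maps. Let $H_t\colon P'\to P$ and $K_t\colon Q'\to Q$ be homotopies from the inclusions to $GF|P'$ and $FG|Q'$. Then there are a locally compact ANR $Z$ and maps
\[
q\colon Z\to P,\qquad p\colon Z\to Q,\qquad\iota\colon P\to Z,\qquad\kappa\colon Q\to Z
\]
such that $q\iota=\id_P$, $p\iota=F$, $p\kappa=\id_Q$ and the following conditions hold.
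\begin{enumerate}
\item[(a)] Each value of $(q,p)$ has one of the forms
\begin{gather*}
(x,Fx),\quad(Gy,y),\quad\text{where }x\in P,\ y\in Q,\\
(H_tx,K_sFx),\quad(H_tx,FH_sx),\quad\text{where }x\in P',\\
(H_sGy,K_ty),\quad(GK_sy,K_ty),\quad\text{where }y\in Q'.
\end{gather*}
\item[(b)] Each map $\Phi$ of a polyhedron of dimension less than $n$ into $Z$ is homotopic to $\iota q\Phi$ in such a way that $q$ sends each path into a set $\sigma\cup G(\sigma')$. It is homotopic to $\kappa p\Phi$ in such a way that $p$ sends each path into a set $F(\sigma)\cup\sigma'$. Here $\sigma$ and $\sigma'$ denote simplices of $P$ and $Q$ that depend on the path.
\end{enumerate}
\end{lem}

\begin{proof}
Reparametrize $H$ and $K$ so that they are stationary for $t\le\frac12$. For $j\in\mathbb Z$ let $(P_j,P_j',F_j,H^j)$ stand for $(P,P',F,H)$ if $j$ is even and for $(Q,Q',G,K)$ if $j$ is odd. Take disjoint copies $R_j=P_j\times[0,\infty)$ and let $R'_j=P'_j\times[0,\infty)$. The second factor serves only to make the attaching maps proper. Choose proper functions $\lambda_j\colon P_j\to[0,\infty)$. For $\xi=(x,\tau)\in R'_j$ put
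\begin{align*}
\widetilde F_j\xi&=(F_jx,\ \tau+\lambda_j(x))\in R'_{j+1},\\
\widetilde H^j_t\xi&=\bigl(H^j_tx,\ \tau+\min\{2t,1\}(\lambda_j(x)+\lambda_{j+1}(F_jx))\bigr)\in R_{j+2}.
\end{align*}
Then $\widetilde H^j_1=\widetilde F_{j+1}\widetilde F_j$, and $\widetilde F_j$ is proper. The map $\widetilde H^j$ is proper on $R'_j\times[0,1]$, since its first coordinate equals $x$ for $t\le\frac12$, while its second coordinate is always at least $\tau$ and is at least $\lambda_j(x)$ for $t\ge\frac12$.

\emph{The telescope.} Let $T$ be obtained from $\bigsqcup R_j$ by attaching the cylinders $C_j=R'_j\times[0,1]$, with $(\xi,0)$ identified with $\xi$ and $(\xi,1)$ with $\widetilde F_j\xi$. Write $e_j$ for $q$ if $j$ is even and for $p$ if $j$ is odd. We define these two maps on $T$ by
\begin{align*}
e_j(\xi)&=x, & e_{j+1}(\xi)&=F_jx &&\text{for }\xi=(x,\tau)\in R_j,\\
e_j(\xi,t)&=H^j_tx, & e_{j+1}(\xi,t)&=F_jx &&\text{for }(\xi,t)\in C_j.
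\end{align*}
The formulas respect the identifications.

\emph{The membranes.} For $\xi=(x,\tau)\in R'_j$ define a path $\gamma_\xi\colon[0,3]\to T$ by
\[
\gamma_\xi(s)=\begin{cases}
(\xi,s)\in C_j,&0\le s\le1,\\
(\widetilde F_j\xi,s-1)\in C_{j+1},&1\le s\le2,\\
\widetilde H^j_{3-s}\xi\in R_{j+2},&2\le s\le3.
\end{cases}
\]
Then $e_j\gamma_\xi(s)=H^j_{\vartheta(s)}x$, where $\vartheta(s)=\min\{s,1,3-s\}$. Consider the trapezoid
\[
D=\{(s,t):0\le s\le3,\ 0\le t\le\vartheta(s)\}.
\]
Let $Z$ be obtained from $T$ by attaching, for each $j$, the \emph{membrane} $D_j=R'_j\times D$, with $(\xi,s,\vartheta(s))$ identified with $\gamma_\xi(s)$. Extend $q$ and $p$ over $D_j$ by
\[
e_j(\xi,s,t)=H^j_tx,\qquad e_{j+1}(\xi,s,t)=e_{j+1}\gamma_\xi(s).
\]
In both stages a locally compact ANR is attached along a proper map of a closed ANR subset. Hence $Z$ is locally compact, separable and metrizable, and it is an ANR by the adjunction theorem \cite[Chapter VI]{hu}. Let $\iota(x)=(x,0)\in R_0$ and $\kappa(y)=(y,0)\in R_1$.

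On the three parts of $\gamma_\xi$ the map $e_{j+1}$ takes the values $F_jx=H^{j+1}_0F_jx$, $H^{j+1}_{s-1}F_jx$ and $F_jH^j_{3-s}x$. This gives (a). By symmetry it suffices to prove the first half of (b). We deform $\Phi$ in five steps.

\emph{Step 1.} On a membrane with odd index, $q$ does not depend on $t$. Increasing $t$ to $\vartheta(s)$, we move $\Phi$ into the union $Z_1$ of $T$ and the even membranes, without changing $q\Phi$.

\emph{Step 2.} For odd $j$ the set $R_j\setminus R'_j$ is open in $Z_1$. On $\Phi^{-1}(R_j)$ apply lemma~\ref{L:push}, with $k=n-1$, to the $Q$-coordinate of $\Phi$, and use the linear homotopy. This moves $\Phi$ off all these open sets. Along each path $q$ is constant or stays in a set $G(\sigma')$. Now $\Phi$ maps into the union $Z_2$ of the even $R_j$, the even membranes and the odd cylinders. (The even cylinders are the left sides of the even membranes.)

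\emph{Step 3.} The bottom and the right side of $D$ form an arc. By Tietze's theorem there is a retraction of $D$ onto this arc that sends $(s,t)$ to $(3-t,t)$ for $t\ge\frac12$ and maps the part $t\le\frac12$ into itself. Deform each even membrane by the linear homotopy from $\id_D$ to this retraction. At the same time slide each odd cylinder linearly to its end $t=1$, and keep the even $R_j$ fixed. These rules agree on the top side, on the right side and at the corner $(0,0)$ of each membrane, so they define a deformation of $Z_2$. It preserves $q$, because $H$ is stationary for $t\le\frac12$. It ends in the union of the even $R_j$ and the bottoms of the even membranes. This union is
\[
Z_3\cong\bigl((P\times2\mathbb Z)\cup(P'\times\mathbb R)\bigr)\times[0,\infty),
\]
and $q|Z_3$ is the projection to $P$.

\emph{Step 4.} Apply lemma~\ref{L:push} and the linear homotopy to the $P$-coordinate of $\Phi$. Points of $P'$ do not move, so the homotopy takes place in $Z_3$. Along each path $q$ stays in a simplex $\sigma$. Now $\Phi$ maps into $P'\times\mathbb R\times[0,\infty)$.

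\emph{Step 5.} Contract the last two coordinates to $0$. This does not change $q\Phi$.

We have obtained a homotopy $\Phi_t$ with $\Phi_0=\Phi$ and $\Phi_1=\iota q\Phi_1$, whose paths are as required. Follow it by $\iota q\Phi_{1-t}$, whose paths have the same $q$-images.
\end{proof}

\begin{pro}\label{P:key}
Let $f\colon X\to Y$ be a map of $n$-dimensional N\"obeling manifolds that satisfies \fne{\cV}, with $g\colon Y\to X$ as in that condition. Let $d$ be adapted metrics and let $\eta>0$. There are a homeomorphism $h\colon X\to Y$ and a map $k\colon X\to X$ such that for each $x\in X$:
\begin{enumerate}
\item for some $w\in Y$ and $V,V'\in\cV$, the four distances $d(f(x),V)$, $d(w,V)$, $d(w,V')$ and $d(h(x),V')$ are less than $\eta$;
\item $d(k(x),x)<\eta$ and $d(hk(x),f(x))<\eta$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\delta=\eta/17$. By theorem~\ref{T:cn}, $X$ has an open cover $\cW_X$ of mesh less than $\delta$ such that each map of an $n$-dimensional N\"obeling manifold into $X$ that satisfies \fne{\st^3\cW_X} is within $\delta$ of a homeomorphism. Choose $\cW_Y$ in the same way. Apply lemma~\ref{L:model} to these covers to obtain
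\[
a\colon P\to X,\quad\alpha\colon X\to P,\qquad b\colon Q\to Y,\quad\beta\colon Y\to Q.
\]

Our first task is to transfer the data to $P$ and $Q$. Triangulate $P$ so that the images of its simplices under $a$ and $b\beta fa$ refine $\cW_X$ and $\cW_Y$ respectively. Triangulate $Q$ so that the images of its simplices under $b$ and $a\alpha gb$ refine $\cW_Y$ and $\cW_X$ respectively. Let $P'$ and $Q'$ be the $(n-1)$-skeleta. Let $F$ and $G$ be simplicial approximations of $\beta fa$ and $\alpha gb$, each defined on a subdivision of its domain. Then $F(P')\subset Q'$, $G(Q')\subset P'$ and
\begin{equation}\label{eq:close}
d(bF,fa)\le2\delta,\qquad d(aG,gb)\le2\delta.
\end{equation}
Moreover, for simplices $\sigma$ of $P$ and $\sigma'$ of $Q$, the set $bF(\sigma)$ lies in an element of $\st\cW_Y$ and the set $aG(\sigma')$ lies in an element of $\st\cW_X$.

By \fne{\cV} there is a homotopy $\widehat H$ from $a|P'$ to $gfa|P'$ such that $f$ sends the path of each $x\in P'$ into some $V_x\in\cV$. There is also a homotopy $\widehat K$ from $b|Q'$ to $fgb|Q'$ such that the path of each $y\in Q'$ lies in some $V_y\in\cV$. Let $H$ be the concatenation of four homotopies of maps $P'\to P$,
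\[
\id\simeq\alpha a\simeq\alpha gfa\simeq\alpha gbF\simeq GF.
\]
The first is given by lemma~\ref{L:model} and the second is $\alpha\widehat H$. The third is the composition of $\alpha g$ with a homotopy $fa\simeq b\beta fa\simeq bF$, which is given by lemma~\ref{L:model} and by the linear homotopy in $Q$, and whose paths have diameter at most $2\delta$. The fourth is linear. As $g$ is $2$-Lipschitz, each point $aH_tx$ is within $6\delta$ of the $\widehat H$-path of $x$. Define $K$ from $\widehat K$ symmetrically. Then
\begin{equation}\label{eq:paths}
d(faH_tx,V_x)\le12\delta,\qquad d(bK_ty,V_y)\le6\delta.
\end{equation}

Apply lemma~\ref{L:telescope} and embed $Z$ in $I^\omega$. Let $N=c^{-1}(Z)$ and put
\[
u=aqc\colon N\to X,\qquad v=bpc\colon N\to Y.
\]
By theorem~\ref{T:resolution}, $N$ is an $n$-dimensional N\"obeling manifold.

Our second task is to show that $u$ satisfies \fne{\st^3\cW_X}. Let $\ell\colon X\to N$ be a lift of $\iota\alpha$. Then $u\ell=a\alpha$ is $\cW_X$-$n$-homotopic to $\id_X$. Let $\Phi\colon L\to N$ be a map of a polyhedron of dimension less than $n$. Lemmas~\ref{L:telescope}(b) and~\ref{L:model} give homotopies
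\[
c\Phi\simeq\iota qc\Phi\simeq\iota\alpha aqc\Phi=c\ell u\Phi.
\]
By $n$-softness, their concatenation lifts to a homotopy from $\Phi$ to $\ell u\Phi$. The $u$-image of each of its paths is connected and is covered by one element of $\st\cW_X$ and two elements of $\cW_X$. Hence it lies in an element of $\st^3\cW_X$, as required.

In the same way $v$ satisfies \fne{\st^3\cW_Y}. So there are homeomorphisms $h_X\colon N\to X$ and $h_Y\colon N\to Y$ within $\delta$ of $u$ and $v$. Put
\[
h=h_Yh_X^{-1},\qquad k=h_X\ell.
\]
Since $u\ell=a\alpha$, we have $d(k,\id)\le2\delta$. The map $hk=h_Y\ell$ is within $\delta$ of $v\ell=bF\alpha$, hence within $3\delta$ of $fa\alpha$ and within $5\delta$ of $f$. This proves (2).

It remains to prove (1). Write $y\sim y'$ if $y$ and $y'$ are both within $14\delta$ of one element of $\cV$. For $y\in Q$ the points $by$ and $fgby$ lie in a common element of $\cV$, and $d(faGy,fgby)\le4\delta$ by \eqref{eq:close}. Therefore $faGy\sim by$ for all $y\in Q$. Recall also that $fax\in V_x$ for $x\in P'$ and that $by,fgby\in V_y$ for $y\in Q'$. Together with \eqref{eq:close} and \eqref{eq:paths} this gives, for the six forms listed in lemma~\ref{L:telescope}(a),
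\begin{align*}
&fax\sim bFx, && faGy\sim by,\\
&faH_tx\sim bFx\sim bK_sFx, && faH_tx\sim bFH_sx,\\
&faH_sGy\sim faGy\sim bK_ty, && faGK_sy\sim bK_sy\sim bK_ty.
\end{align*}
Thus for each $z\in N$ there is $w\in Y$ with $fu(z)\sim w\sim v(z)$. If $x=h_X(z)$, then $d(f(x),fu(z))\le2\delta$ and $d(h(x),v(z))\le\delta$. So the distances in (1) are at most $16\delta<\eta$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:main}]
We allow $A$ to be empty. By lemma~\ref{L:metric} choose adapted metrics $d$ such that the open unit balls of $Y$ refine $\cE$. Apply theorem~\ref{T:known}(3) to the covers of $X$ and $Y$ by open sets of $d$-diameter less than $\frac14$, obtaining covers $\cG_X$ and $\cG_Y$. Choose adapted metrics $d'\ge d$ whose open unit balls refine $\cG_X$ and $\cG_Y$. Let $h_0$ and $k$ be given by proposition~\ref{P:key} for $d'$ and $\eta=\frac14$.

By theorem~\ref{T:known}(2) there is a $Z$-embedding $k'\colon A\to X$ so close to $k|A$ that
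\[
d'(k'(x),x)<1\quad\text{and}\quad d'(h_0k'(x),f(x))<1\qquad\text{for }x\in A.
\]
By the choice of $\cG_X$ and $\cG_Y$, there are homeomorphisms $\phi_X$ of $X$ and $\phi_Y$ of $Y$ that move each point by less than $\frac14$ in $d$ and satisfy $\phi_X|A=k'$ and $\phi_Yh_0k'=f|A$. Then $h=\phi_Yh_0\phi_X$ agrees with $f$ on $A$.

Let $x\in X$ and take $w$, $V$, $V'$ from proposition~\ref{P:key}(1) for the point $\phi_X(x)$. Then $d(f(x),V)<\frac34$ and $d(h(x),V')<\frac12$. An element $E\in\cE$ that contains the open unit ball about $w$ meets both $V$ and $V'$. Hence $V\cup V'\subset\st_\cV E$, and both $f(x)$ and $h(x)$ lie in $\st_\cE\st_\cV E$.
\end{proof}

\section{Proof that the bounds are optimal}

Both examples are built from one deformation of a rectangle. Let
\[
S=[0,2]\times[0,4],\quad S_-=[0,2]\times[0,2],\quad C=[0,2]\times\{2\},\quad z_*=(2,4).
\]
Identify $J=[0,1]$ with $[0,1]\times\{0\}\subset S$ and define a retraction $r\colon S\to J$ by
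\[
r(s,t)=\begin{cases}(1-t)\min\{s,1\},&0\le t\le1,\\ 0,&1\le t\le3,\\ t-3,&3\le t\le4.\end{cases}
\]
For $z=(s,t)$ let $\tau(z)$ be the broken line with vertices $z$, $(r(z),2t/3)$ and $(r(z),0)$. These lines are the paths of a strong deformation retraction of $S$ onto $J$. Directly from the definition:
\begin{enumerate}
\item[(S1)] $\tau(z)\cap J=\{r(z)\}$;
\item[(S2)] if $(2,t)\in\tau(z)$, then $z=(2,t)$;
\item[(S3)] if $(s,2)\in\tau(z)$, then $r(z)\in\{0,s\}$;
\item[(S4)] if $z\in S_-$ and $\tau(z)$ meets $C$, then $\tau(z)\cap C=\{z\}$ and $r=0$ on $\tau(z)$.
\end{enumerate}
Define compact sets $A_i\subset J$ and $B_i\subset S\setminus J$ by
\begin{align*}
A_1&=[0,\tfrac23],&B_1&=\{(2,0),z_*\},&A_2&=[\tfrac13,1],&B_2&=\{(2,2)\},\\
A_3&=\{\tfrac13\},&B_3&=[\tfrac12,2]\times\{2\},&A_4&=\{\tfrac23\},&B_4&=[0,\tfrac12]\times\{2\}.
\end{align*}
By (S2) and (S3),
\begin{enumerate}
\item[(S5)] if $\tau(z)$ meets $B_i$, then $r(z)\notin A_i$.
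\end{enumerate}

\begin{lem}\label{L:wall}
Let $\zeta\colon\Sigma\to C$ be a surjective map with $\zeta^{-1}(B_3)$ and $\zeta^{-1}(B_4)$ connected. If a map $\varphi\colon\Sigma\to J$ takes a value greater than $\frac23$, then $\varphi(y)\in A_i$ and $\zeta(y)\in B_i$ for some $y\in\Sigma$ and some $i\ge2$.
\end{lem}
\begin{proof}
Suppose not. Then $\varphi<\frac13$ on $\zeta^{-1}(B_2)$, and therefore on the connected set $\zeta^{-1}(B_3)$. This set meets the connected set $\zeta^{-1}(B_4)$, so $\varphi<\frac23$ on the latter. The two sets cover $\Sigma$, a contradiction.
\end{proof}

\begin{ex}\label{E:metric}
We show that equality occurs in theorem~\ref{T:metric}. Embed $S$ in $I^\omega$ and let $f$ be the inclusion of $X=c^{-1}(J)$ into $Y=c^{-1}(S)$. Both spaces are homeomorphic to $\nu^n$.

By (S1), (S5) and compactness, $A_i$ and $B_i$ have disjoint neighborhoods such that no line $\tau(z)$ meets both. Taking the difference of two Urysohn functions, we get $\psi_i\colon S\to[-1,1]$ that equals $1$ on $A_i$, equals $-1$ on $B_i$ and varies by at most $1$ on each $\tau(z)$. Let $d\le1$ be a compatible complete metric on $Y$ and put
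\[
\rho(y,y')=\max\bigl\{d(y,y'),\ \max_i|\psi_ic(y)-\psi_ic(y')|\bigr\}.
\]
Let $g\colon Y\to X$ be a lift of $rc$. If $\Phi\colon L\to Y$ and $\dim L<n$, then the deformation of $c\Phi$ along the lines $\tau$ lifts to a homotopy from $\Phi$ to $g\Phi$. Its paths have $\rho$-diameter at most $1$, and it stays in $X$ if $\Phi$ maps into $X$. Hence $f$ satisfies \fne{1}.

Let $h\colon X\to Y$ be any homeomorphism and let $\varphi=ch^{-1}\colon Y\to J$. We claim that $\varphi(y)\in A_i$ and $c(y)\in B_i$ for some $y$ and $i$. If this fails for $i=1$, then the connected set $\{\varphi>\frac23\}=h(c^{-1}(\frac23,1])$ contains $c^{-1}(B_1)$. Since $C$ separates the two points of $B_1$, that set meets $\Sigma=c^{-1}(C)$, and lemma~\ref{L:wall} proves the claim. For $x=h^{-1}(y)$ we obtain $\rho(f(x),h(x))=2$.
\end{ex}

\begin{ex}\label{E:stars}
We show that \fne{\cV} does not imply \nh{\st\cV}. The idea is to use the rectangle twice, and to let the elements of $\cV$ narrow down towards compact sets so that the small errors in theorem~\ref{T:main} cannot be absorbed.

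\emph{A compact model.} In $S\times S\times J$ consider the polyhedra
\begin{gather*}
M=(J\times S\times J)\cup(S\times\{z_*\}\times\{1\}),\qquad M_1=J\times S_-\times J,\\
M_0=\{(s,t,t):s,t\in J\},\qquad W=J\times C\times J.
\end{gather*}
Put $B_i^*=B_i\times\{z_*\}\times\{1\}$ and $\Gamma=W\cup\bigcup_iB_i^*$. The set $\Gamma$ is compact and misses $M_0$.

Deform $a=(a_1,a_2,a_3)\in M$ as follows: move $a_1$ along $\tau(a_1)$, then move $a_3$ linearly to $r(a_2)$, then move $a_2$ along $\tau(a_2)$. This is a strong deformation retraction of $M$ onto $M_0$ that keeps $M_1$ in itself. Denote the path of $a$ by $T(a)$ and its open $\theta$-neighborhood in $M$ by $T_\theta(a)$. By (S1), $T(a)$ meets $M_0$ only in its end $R(a)=(r(a_1),r(a_2),r(a_2))$.

Call a triple $(w,a,\varphi)\in M\times M\times M_0$ \emph{$\theta$-linked} if there are $b,b'\in M$, at least one of them in $M_0$, such that
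\[
w\in T_\theta(a),\quad T_\theta(a)\cap T_\theta(b)\ne\emptyset,\quad T_\theta(b)\cap T_\theta(b')\ne\emptyset,\quad\varphi\in T_\theta(b').
\]
We claim that for small $\theta$ each $\theta$-linked triple has the following properties:
\begin{enumerate}
\item[(A)] if $w\in B_i^*$ and $\varphi_1\in A_i$, then $\varphi_2>\frac23$;
\item[(B)] if $i\ge2$, $w\in J\times B_i\times J$ and $\varphi_2\in A_i$, then $a\notin M_1$.
\end{enumerate}
The triples that violate (A) or (B) form a compact set, so it suffices to check limits of $\theta$-linked triples as $\theta\to0$. For such a limit the four relations hold with $T$ in place of $T_\theta$. Since $b$ or $b'$ lies in $M_0$, we get $\varphi=R(b')=R(b)$. Pick $v\in T(a)\cap T(b)$.

In the situation of (A), $r(a_1)\notin A_i$ by (S5). If $b_1\in J$, then $\varphi_1=b_1=v_1$ lies in $\tau(a_1)\cap J=\{r(a_1)\}$, which is impossible. So $b_1\notin J$, and hence $b_2=z_*$ and $\varphi_2=1$.

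In the situation of (B), suppose that $a\in M_1$. By (S4), $a_2=w_2\in B_i$. If $v_2=a_2$, then $\tau(b_2)$ meets $B_i$, so $\varphi_2=r(b_2)\notin A_i$. If $v_2\ne a_2$, then $v_3=r(a_2)=0$ and $r(v_2)=0$, by (S4). As $v\in T(b)$, either $v_2=b_2$ or $v_3=r(b_2)$, so $\varphi_2=0\notin A_i$. Both cases are contradictory, and the claim follows.

Fix $\theta<\dist(\Gamma,M_0)$ for which the claim holds.

\emph{The map and the cover.} Let $I=[0,1]$, $\Lambda=\{1,\frac12,\frac13,\dots\}$ and
\[
Z=(M_0\times I\times I)\cup(M_1\times\Lambda\times I)\cup(M\times\Lambda\times\Lambda).
\]
This is a $G_\delta$-subset of a euclidean space. It is locally contractible: first contract the $M$-coordinate along a small cone neighborhood compatible with $M_0$ and $M_1$, then contract the other two coordinates. So $Z$ is a Polish ANR. The deformation of $M$ retracts it onto $M_0\times I\times I$. Embed $Z$ in $I^\omega$ and let $f$ be the inclusion of
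\[
X=c^{-1}(M_0\times I\times I)\quad\text{into}\quad Y=c^{-1}(Z).
\]
Both spaces are homeomorphic to $\nu^n$. Write $c(y)=(w(y),\lambda(y),\mu(y))$ and fix a compatible metric $d$ on $Y$.

For $m\ge1$ let $Y_m=c^{-1}(W\times\{\frac1m\}\times I)$. With $\Theta$ from lemma~\ref{L:compact}, the sets $\Theta_0=\Theta\cap X$ and $\Theta_m=\Theta\cap Y_m$ are compact. For $m,l\ge1$ define closed sets
\[
\Omega_m=\{x\in X:d(x,\Theta_0)\ge\tfrac1m\},\qquad\Omega_{m,l}=\{y\in Y_m:d(y,\Theta_m)\ge\tfrac1l\}.
\]
Choose disjoint open intervals $I_m\subset(0,\infty)$ with $\frac1m\in I_m$. Let $\cV$ consist of the following open subsets of $Y$:
\begin{align*}
&\text{type 0:}&&\{w\in T_\theta(a)\},&&a\in M_0;\\
&\text{type 1:}&&\{w\in T_\theta(a),\ \lambda\in I_m\}\setminus\Omega_m,&&a\in M_1;\\
&\text{type 2:}&&\{w\in T_\theta(a),\ \lambda\in I_m,\ \mu\in I_l\}\setminus(\Omega_m\cup\Omega_{m,l}),&&a\in M\setminus M_1.
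\end{align*}
We call $a$ the \emph{center} of such a set and, for types 1 and 2, we call $m$ its \emph{index}. Sets with different indices are disjoint.

\emph{Verification of \fne{\cV}.} Let $g\colon Y\to\Theta_0$ be a lift of $(Rw,\lambda,\mu)$. For $j=0,1$ let $O_j$ be the set of those $b\in M$ for which $T(b)\subset T_\theta(a)$ with some $a\in M_j$. It is an open neighborhood of $M_j$, and $O_0\subset O_1$.

Let $\Phi\colon L\to Y$ with $\dim L<n$. Let $\Psi\colon L\times[0,1]\to Z$ be the deformation of $c\Phi$ along the paths $T$, with $\lambda$ and $\mu$ fixed, and let $\Psi_M$ be its $M$-coordinate. Put
\begin{align*}
L_0&=\{(\xi,t):w\Phi(\xi)\notin O_0,\ \Psi_M(\xi,t)\in M_0\}\cup(L\times\{1\}),\\
L_1&=\{(\xi,t):w\Phi(\xi)\notin O_1,\ \Psi_M(\xi,t)\in W\}.
\end{align*}
The sets $L\times\{0\}$, $L_0$ and $L_1$ are closed and pairwise disjoint. Lift $\Psi$ by $\Phi(\xi)$ on the first, by $g\Phi(\xi)$ on the second and by a map into $\Theta$ on the third. By $n$-softness this extends to a lift of $\Psi$, which is a homotopy from $\Phi$ to $g\Phi$.

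The path of $\xi$ lies in a set of type 0 if $w\Phi(\xi)\in O_0$. Otherwise it meets $X$ only in $\Theta_0$, and so it lies in a set of type 1 if $w\Phi(\xi)\in O_1$. In the remaining case it also meets each $Y_m$ only in $\Theta_m$, and so it lies in a set of type 2. In particular $\cV$ covers $Y$. If $\Phi$ maps into $X$, then so does the homotopy. Hence $f$ satisfies \fne{\cV}.

\emph{Failure of \nh{\st\cV}.} Suppose that a homeomorphism $h\colon X\to Y$ is $\st\cV$-close to $f$, and let $\varphi=wh^{-1}\colon Y\to M_0$. The sets $\{\varphi_1>\frac23\}$ and $\{\varphi_2>\frac23\}$ are connected, being $h$-images of $c$-preimages of convex sets.

There is $m$ such that $h^{-1}(y)\in\Omega_m$ whenever $w(y)\in\Gamma$ and $\lambda(y)=\frac1m$. Otherwise, by compactness of $\Theta_0$, some $x\in\Theta_0$ would satisfy $ch(x)\in\Gamma\times\{0\}\times I$, and this set misses $Z$. Fix such an $m$.

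Consider a point $y$ with $w(y)\in\Gamma$ and $\lambda(y)=\frac1m$. There are $V_1,V_2,V_3\in\cV$ such that $y\in V_1$, $h^{-1}(y)\in V_3$, and $V_2$ meets both $V_1$ and $V_3$. By the choice of $\theta$, the set $V_1$ has index $m$. By the choice of $m$, the set $V_3$ does not. Hence $V_2$ or $V_3$ is of type 0. So if $a$ is the center of $V_1$, then the triple $(w(y),a,\varphi(y))$ is $\theta$-linked and satisfies (A) and (B).

Now let $l\ge1$. For $E\subset M$ write $[E]=c^{-1}(E\times\{\frac1m\}\times\{\frac1l\})$. The set $\Sigma=[C\times\{z_*\}\times\{1\}]$ separates in $Y$ the two fibers of $c$ that form $[B_1^*]$. So either $\varphi_1$ takes a value in $A_1$ on $[B_1^*]$, or the connected set $\{\varphi_1>\frac23\}$ meets $\Sigma$ and lemma~\ref{L:wall} applies. In both cases $\varphi_1(y)\in A_i$ for some $i$ and some $y\in[B_i^*]$. By (A), $\varphi_2(y)>\frac23$.

Thus the connected set $\{\varphi_2>\frac23\}$ meets $[M\setminus M_1]$ for every $l$. These sets are open in $Y$ and disjoint for different $l$, and the boundary of $[M\setminus M_1]$ lies in $[W]$. Hence $\{\varphi_2>\frac23\}$ meets $[W]$ for every $l$. Lemma~\ref{L:wall} gives a point $y_l$ and a number $i\ge2$ such that
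\[
y_l\in[J\times B_i\times J],\qquad\varphi_2(y_l)\in A_i.
\]
By (B), $y_l$ lies in a set of type 2. As $y_l\in Y_m$ and $\mu(y_l)=\frac1l$, this forces $d(y_l,\Theta_m)<\frac1l$.

Pass to a subsequence along which $i$ is constant and $y_l$ converges to a point $y$. Then $w(y)\in J\times B_i\times J$, $\lambda(y)=\frac1m$ and $\varphi_2(y)\in A_i$. By (B) again, $y$ lies in a set of type 2. This is impossible, since $\mu(y)=0$.
\end{ex}

\end{document}
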